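\documentclass[prd,onecolumn,notitlepage,nofootinbib]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\KN}{\mathrm{KN}}

\begin{document}

\title{Quasi-local thermodynamics of Kerr--Schild horizons: Minimum energy, maximum temperature, and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-local first law with pressure, volume, and shear work is known for rotating horizons that are ellipsoids from the outset. We show that its equations of state are sharp bounds for stationary Kerr--Schild horizons of any shape over Minkowski space. The eccentricity $Y$ is defined from the area and the angular velocity, and the pressure $P$ from the matter stress on the horizon. For every such horizon with nonnegative surface gravity and energy density, we prove that the internal energy is at least its Kerr--Newman value $U_\KN(S,Y)$ and that the temperature is at most $T_\KN(S,P,Y)$. Equality in either bound forces the Kerr--Newman horizon geometry. The Smarr formula thus becomes an inequality, and the first law becomes the linearization of a global minimum principle. We also find that the linear velocity of these horizons cannot exceed the speed of light. The energy bound is a rotating version of Minkowski's inequality, comes with an explicit remainder, and extends to a class of horizons that need not be of Kerr--Schild type.
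\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

On a spherically symmetric horizon, the radial Einstein equation can be read as a first law, $dU=T\,dS-P\,dV$, with $U$ the Misner--Sharp mass and $P$ the radial stress~\cite{hayward,padmanabhan}. Several extensions to rotating horizons have been proposed~\cite{kothawala,hansen}. Campos~\cite{campos1} obtained one for Kerr--Newman that keeps the Euclidean volume of the horizon:
\begin{equation}
dU=T\,dS-P\,dV+X\,dY~,\qquad U=2TS-3PV~.
\label{eq:known}
\end{equation}
Here $U$ is an Iyer--Wald charge~\cite{iyerwald,jaraba}, $Y$ is the eccentricity of the horizon, and $X\,dY$ is a shear work. The most general version known to us~\cite{campos2} allows any radial mass function and an (anti-)de Sitter background.

In both works the horizon is an ellipsoid by assumption, and $P$ is fixed by requiring the second relation in~\eqref{eq:known}. The resulting laws are identities within a finite-dimensional family. A thermodynamic potential normally does more: the equilibrium state minimizes it among all competing states. Whether $U$ has this property can be decided only by allowing other shapes.

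We settle this question over a Minkowski background. Consider any stationary Kerr--Schild horizon with $T\ge0$, and let the weak energy condition hold on the horizon. We prove that
\begin{equation}
U\ge \frac12\sqrt{\frac{S}{\pi(1+Y^2)}}~,\qquad
T\le\frac{1+8PS}{4\sqrt{\pi S(1+Y^2)}}~,\qquad Y\le1~,
\label{eq:main}
\end{equation}
with $Y$ and $P$ defined in Eqs.~\eqref{eq:Y} and~\eqref{eq:P} below. The right-hand sides of the first two bounds are the equations of state of Refs.~\cite{campos1,campos2}. Each is attained exactly when the horizon has the metric and the pressure of a Kerr--Newman horizon.

This goes beyond Refs.~\cite{campos1,campos2} in three ways. The shape is now an arbitrary function, and the ellipsoid is a conclusion. The pressure comes from the field equations, so that the Smarr relation is a statement that can fail. Lastly, the bounds compare states that are far apart, and Eq.~\eqref{eq:known} is recovered as their equality case.

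Both bounds have nonrotating antecedents. The first reduces to Minkowski's inequality~\cite{minkowski}, whose role in black-hole physics goes back to Penrose and Gibbons~\cite{penrose,gibbons}. For nonconvex surfaces of revolution the relevant static result is that of Dalphin \textit{et al.}~\cite{dalphin}. Our comparison with a model surface of equal equatorial radius adapts an idea of Bonnesen~\cite{bonnesen}. In spherical symmetry, the second bound reduces to the known relation between temperature and horizon energy density underlying Visser's bound~\cite{visser}. The picture of a horizon as a rigidly rotating surface in flat space comes from the large-dimension membrane paradigm~\cite{bhattacharyya,emparan,dandekar}. There it is the first term of an expansion, whereas the formulas below are exact in four dimensions.

Section~\ref{sec:ellipsoid} recalls the known equations of state and defines their variables without reference to a shape. Section~\ref{sec:general} computes the energy and pressure of a general horizon. Section~\ref{sec:ineq} proves the inequalities and discusses their consequences, and Section~\ref{sec:final} describes their scope. Units are geometric, with $\hbar=1$, and the metric is mostly plus.

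\section{Quasi-local thermodynamics of ellipsoidal horizons}
\label{sec:ellipsoid}

\subsection{The equations of state}

The Gürses--Gürsey metrics~\cite{gurses} have the form $g_{\mu\nu}=\eta_{\mu\nu}+(2rM(r)/\rho^2)k_\mu k_\nu$, where $\rho^2=r^2+a^2\cos^2\theta$ and $k$ is the Kerr null congruence. Kerr--Newman corresponds to $M=m-Q^2/(2r)$. In the flat background, a horizon $r=r_+$ is the ellipsoid with polar semi-axis $r_+$ and equatorial semi-axis $R=\sqrt{r_+^2+a^2}$. Its entropy, angular velocity, eccentricity, and internal energy are
\begin{equation}
S=\pi R^2~,\qquad \Omega=\frac{a}{R^2}~,\qquad Y=\frac{a}{r_+}~,\qquad U=\frac{r_+}{2}~.
\end{equation}
References~\cite{campos1,campos2} obtain the state functions
\begin{equation}
U_\KN=\frac12\sqrt{\frac{S}{\pi(1+Y^2)}}~,\qquad
V_\KN=\frac83\,S\,U_\KN~,\qquad
T_\KN=\frac{1+8PS}{4\sqrt{\pi S(1+Y^2)}}~.
\label{eq:eos}
\end{equation}
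With $X=-Y(U_\KN+PV_\KN)/(1+Y^2)$, these satisfy Eq.~\eqref{eq:known} identically in $(S,P,Y)$. For Kerr--Newman,
\begin{equation}
T=\frac{r_+^2-a^2-Q^2}{4\pi r_+R^2}~,\qquad P=-\frac{a^2+Q^2}{8\pi r_+^2R^2}~.
\label{eq:KN}
\end{equation}

\subsection{Variables for a general horizon}

Any stationary horizon has an area $A=4S$ and an angular velocity, which we take to be $\Omega\ge0$. We put $R=\sqrt{S/\pi}$ and, when $\Omega R<1$,
\begin{equation}
\bar r\equiv R\sqrt{1-\Omega^2R^2}~,\qquad Y\equiv\frac{\Omega R^2}{\bar r}~.
\label{eq:Y}
\end{equation}
On an ellipsoid these give back $r_+$ and $a/r_+$. In general,
\begin{equation}
1+Y^2=\frac{R^2}{\bar r^2}~,\qquad U_\KN=\frac{\bar r}{2}~,\qquad T_\KN=\frac{\bar r}{4\pi R^2}+2P\bar r~.
\label{eq:eos2}
\end{equation}
We will see that the energy condition guarantees $\Omega R<1$.

Let $2\pi w_e$ be the proper length of the longest axial circle on the horizon. Herdeiro and Radu~\cite{herdeiro} defined the horizon linear velocity $v_H=\Omega w_e$ and conjectured that $v_H\le1$. For Kerr--Newman, $w_e=R^2/r_+$ and so $v_H=Y$. For other shapes the two numbers may differ.

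\section{Internal energy and pressure for arbitrary shape}
\label{sec:general}

\subsection{Geometry of the horizon}

Let $\Sigma$ be a smooth, closed, connected surface embedded in $\mathbb R^3$, with outward unit normal $n$. Near $\mathcal H=\mathbb R_t\times\Sigma$, consider a smooth metric
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+f\,k_\mu k_\nu~,
\end{equation}
with $k$ null and geodesic. We call $\mathcal H$ a \emph{stationary Kerr--Schild horizon} if $\partial_t$ and $\xi=\partial_t+\Omega\,\partial_\phi$ are Killing fields of $g$, and $\mathcal H$ is a Killing horizon of $\xi$ with constant surface gravity $\kappa=2\pi T$. If $\Omega\neq0$, axisymmetry is automatic. We assume it for $\Omega=0$ as well until Section~\ref{sec:limits}.

In cylindrical coordinates $(\varpi,\phi,z)$, parametrize the meridian of $\Sigma$ by Euclidean arc length $s$. With a prime for $d/ds$, write
\begin{equation}
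\varpi'=\cos\alpha~,\qquad z'=-\sin\alpha~,\qquad n=\sin\alpha\,e_\varpi+\cos\alpha\,e_z~.
\end{equation}
The principal curvatures are $K_1=\alpha'$ and $K_2=\sin\alpha/\varpi$. A dot between vectors denotes the product $\eta$, and we set $N^2\equiv-\xi\cdot\xi=1-\Omega^2\varpi^2$.

Since $\mathcal H$ is null for $g$, we have $1-f(k\cdot n)^2=0$ on it. Hence $f>0$ there, and $k$ is transverse to $\mathcal H$. Because $\xi$ is the $g$-normal of $\mathcal H$, it follows that $k\cdot\xi=g(k,\xi)\ne0$. We rescale $k$ so that $k\cdot\xi=-1$ near $\mathcal H$. This also makes $k$ affinely parametrized, since $\xi$ is Killing. Then
\begin{equation}
g(\xi,\xi)=f-N^2~.
\label{eq:norm}
\end{equation}
On the horizon $f=N^2>0$ and $k\cdot n=\mp1/N$. The two signs are exchanged by $(t,\phi)\to(-t,-\phi)$, and we take the upper one, which describes a future horizon. The vector $\xi^\mu$ is proportional to $g^{\mu\nu}n_\nu=n^\mu+Nk^\mu$, and contraction with $k$ fixes the factor:
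\begin{equation}
k=\frac{\xi}{N^2}-\frac{n}{N}\qquad\text{on }\mathcal H~.
\label{eq:k}
\end{equation}
In particular $k_s=0$ and $k_\phi=\Omega\varpi^2/N^2$, so the metric of a horizon section is
\begin{equation}
ds^2+w^2d\phi^2~,\qquad w\equiv\frac{\varpi}{N}~,\qquad S=\frac\pi2\int w\,ds~.
\label{eq:q}
\end{equation}
We will often use $N^{-2}=1+\Omega^2w^2$ and $dw=d\varpi/N^3$.

Define the redshifted curvatures and an auxiliary function by
\begin{equation}
\lambda_1\equiv N^3K_1~,\qquad\lambda_2\equiv NK_2~,\qquad y\equiv N\cos\alpha~.
\end{equation}
The curvatures satisfy
\begin{equation}
d(\sin\alpha)=\lambda_1\,dw~,\qquad \sin\alpha=\lambda_2\,w~.
\label{eq:lambda}
\end{equation}

The vectors $e_1=\cos\alpha\,e_\varpi-\sin\alpha\,e_z$ and $e_2=(e_\phi+\Omega\varpi\,\partial_t)/N$ are orthonormal and orthogonal to $\xi$ and $n$. They are tangent to $\mathcal H$, so Eq.~\eqref{eq:k} may be differentiated along them. The term $\xi/N^2$ gives an antisymmetric contribution and the term $-n/N$ a diagonal one:
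\begin{equation}
B_{AB}\equiv e_A^\mu e_B^\nu\,\partial_\mu k_\nu=-\frac1{N^4}
\begin{pmatrix}\lambda_1&-\Omega y\\ \Omega y&\lambda_2\end{pmatrix}.
\end{equation}
Here and below $\partial_\mu$ is the flat derivative. The tensor $\partial_\mu k_\nu$ is annihilated by $k$ in both slots. Therefore, on $\mathcal H$,
\begin{equation}
\Theta\equiv\partial_\mu k^\mu=-\frac{\lambda_1+\lambda_2}{N^4}~,\qquad
\partial_\mu k_\nu\,\partial^\mu k^\nu-\Theta^2=\frac{2(\Omega^2y^2-\lambda_1\lambda_2)}{N^8}~.
\label{eq:optical}
\end{equation}

Finally, let an overdot denote $k^\mu\partial_\mu$. Contracting $\partial_\mu g(\xi,\xi)=-2\kappa\,g_{\mu\nu}\xi^\nu$ with $k$, and using Eqs.~\eqref{eq:norm} and~\eqref{eq:k}, we obtain
\begin{equation}
\dot f=2\kappa+2\Omega^2w^2\lambda_2\qquad\text{on }\mathcal H~.
\label{eq:fdot}
\end{equation}

\subsection{Internal energy}

We use the same charge as Refs.~\cite{campos1,jaraba,campos2},
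\begin{equation}
U=-\frac1{8\pi}\oint\left(\nabla^\alpha\xi^\beta+\xi^\beta\,\nabla_\sigma\eta^{\sigma\alpha}\right)dS_{\alpha\beta}~,
\end{equation}
evaluated on a horizon section. Here $\nabla$ is the connection of $g$. The surface element is $dS_{\alpha\beta}=\xi_{[\alpha}\ell_{\beta]}\,dA$, where $\ell$ is the second null normal, $g(\xi,\ell)=-1$, and indices are lowered with $g$.

The first term in the integrand contracts to $-\kappa\,dA$. For the second, write $\eta^{\sigma\alpha}=g^{\sigma\alpha}+fk^\sigma k^\alpha$. The two metrics have the same determinant, and $k$ is affinely geodesic for both. Thus $\nabla_\sigma\eta^{\sigma\alpha}=\chi k^\alpha$, with
\begin{equation}
\chi\equiv\dot f+\Theta f~,
\end{equation}
and the second term contracts to $\tfrac12\chi\,dA$. Equations~\eqref{eq:optical} and~\eqref{eq:fdot} now give
\begin{equation}
U=\frac1{16\pi}\oint(2\kappa-\chi)\,dA=\frac1{16\pi}\oint\left[\lambda_1+\lambda_2+\Omega^2w^2(\lambda_1-\lambda_2)\right]dA~.
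\label{eq:U}
\end{equation}
The surface gravity has cancelled, so $U$ depends only on $\Sigma$ and $\Omega$.

Suppose that $\Sigma$ has spherical topology, and let $s$ run from the north pole to the south pole. Then $8U=\int[\varpi\alpha'+(1-\Omega^2w^2)\sin\alpha]\,ds$. An integration by parts turns this into
\begin{equation}
8U+\frac{\Omega^2}{\pi}W=\int\left[\left(\frac\pi2-\alpha\right)\cos\alpha+\sin\alpha\right]ds~,
\qquad W\equiv\pi\int w^2\sin\alpha\,ds~.
\label{eq:U1}
\end{equation}
The quantity $W$ equals the integral of $N^{-4}$ over the Euclidean region enclosed by $\Sigma$, and we call it the redshifted volume. The membrane energy of Ref.~\cite{dandekar} is $U+\Omega^2W/(8\pi)$ in this notation.

\subsection{Pressure}

For geodesic $k$, the mixed Ricci tensor is exactly linear in $h_{\mu\nu}=fk_\mu k_\nu$~\cite{gurses}:
\begin{equation}
2R^\mu{}_\nu=\partial_\rho\left(\partial^\mu h^\rho{}_\nu+\partial_\nu h^{\mu\rho}-\partial^\rho h^\mu{}_\nu\right),
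\label{eq:ricci}
\end{equation}
with indices on the right raised by $\eta$. We have $\partial_\rho h^{\rho\mu}=\chi k^\mu$ and $k^\nu\Box k_\nu=-\partial_\rho k_\nu\partial^\rho k^\nu$. It follows that
\begin{equation}
2R^\mu{}_\nu k^\nu=\left(\dot\chi+f\,\partial_\rho k_\nu\partial^\rho k^\nu\right)k^\mu~,\qquad R^\mu{}_\mu=\dot\chi+\Theta\chi~.
\end{equation}
By the Einstein equations, $k$ is then an eigenvector of the stress tensor:
\begin{equation}
T^\mu{}_\nu k^\nu=p\,k^\mu~,\qquad 16\pi p=f\left(\partial_\rho k_\nu\partial^\rho k^\nu-\Theta^2\right)-\Theta\dot f~.
\end{equation}
The eigenvalue $p$ is the pressure normal to the horizon. Substituting Eqs.~\eqref{eq:optical} and~\eqref{eq:fdot},
\begin{equation}
8\pi N^4p=\Omega^2\cos^2\alpha-(1+\Omega^2w^2)\lambda_1\lambda_2+(\lambda_1+\lambda_2)(\kappa+\Omega^2w^2\lambda_2)~.
\end{equation}
Since $w\lambda_2=\sin\alpha$, this simplifies to
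\begin{equation}
8\pi N^4p=\kappa(\lambda_1+\lambda_2)-\lambda_1\lambda_2+\Omega^2~.
\label{eq:p}
\end{equation}
This is a relation of Young--Laplace type between pressure and curvature. For other such relations on horizons, see Refs.~\cite{jaramillo,emparan}.

For $\epsilon>0$ the vector $u=k+\epsilon\xi$ is timelike on $\mathcal H$, and $T_{\mu\nu}u^\mu u^\nu=-2\epsilon p+O(\epsilon^2)$. The weak energy condition on $\mathcal H$ therefore implies $p\le0$, and this is the only consequence of it that we use. We define
\begin{equation}
\Pi\equiv\max_\Sigma\,(N^4p)~,\qquad P\equiv(1+Y^2)\left(\Pi-\frac{\Omega^2}{8\pi}\right).
\label{eq:P}
\end{equation}

\subsection{Ellipsoids and other shapes}
\label{sec:shapes}

On the ellipsoid $\varpi=R\sin\theta$, $z=r_+\cos\theta$, with $\Omega=a/R^2$, one finds
\begin{equation}
N=\frac\rho R~,\qquad w=\frac{R^2\sin\theta}{\rho}~,\qquad\sin\alpha=\frac{r_+\sin\theta}{\rho}~.
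\end{equation}
Hence $\sin\alpha=\lambda w$ with $\lambda=r_+/R^2$, and $\lambda_1=\lambda_2=\lambda$. We denote this surface by $E_\lambda$. At fixed $\Omega$ there is one for every $\lambda>0$, up to translations along the axis, with $r_+=\lambda/(\lambda^2+\Omega^2)$. Conversely, the equation $\sin\alpha=\lambda w$ determines $|dz/d\varpi|$ as a function of $\varpi$, and so determines each half of $E_\lambda$.

Equations~\eqref{eq:q}, \eqref{eq:U}, and~\eqref{eq:U1} give
\begin{equation}
w_e=\frac1\lambda~,\qquad S=\frac{\pi}{\lambda^2+\Omega^2}~,\qquad U=\frac{\lambda}{2(\lambda^2+\Omega^2)}=\frac{r_+}{2}~,
\label{eq:Elambda}
\end{equation}
\begin{equation}
W=\pi r_+R^4\int_{-1}^1\frac{1-x^2}{r_+^2+a^2x^2}\,dx=\int_\lambda^\infty\frac{4\pi\,dx}{(x^2+\Omega^2)^2}~.
\label{eq:Wlambda}
\end{equation}
By Eq.~\eqref{eq:p}, $N^4p$ is constant on $E_\lambda$, and
\begin{equation}
T=\frac{\lambda^2-\Omega^2+8\pi\Pi}{4\pi\lambda}~.
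\label{eq:Tlambda}
\end{equation}
Comparison with Eq.~\eqref{eq:KN} gives $8\pi\Pi=-Q^2/R^4$, that is, the Maxwell stress $p=-Q^2/(8\pi\rho^4)$. Definition~\eqref{eq:P} then reproduces the pressure in Eq.~\eqref{eq:KN}. Every $E_\lambda$ with $T\ge0$ and $\Pi\le0$ thus carries the horizon data of a Kerr--Newman black hole.

Other shapes do occur. Choose any surface of revolution within $\Omega\varpi<1$, and any $\kappa$. Define $k$ on $\mathcal H$ by Eq.~\eqref{eq:k} and extend it along straight lines, with affine parameter $\tau$ vanishing on $\mathcal H$. Near $\mathcal H$, set
\begin{equation}
f=N^2+2\kappa\tau+b\,\tau^2~.
\end{equation}
On $\mathcal H$ we get $g_{\mu\nu}\xi^\nu=Nn_\mu$ and $\partial_\mu g(\xi,\xi)=-2\kappa Nn_\mu$. So $\mathcal H$ is a stationary Kerr--Schild horizon with surface gravity $\kappa$. Because $p<0$ is an open condition, every $C^2$-small axisymmetric deformation of a charged Kerr--Newman horizon satisfies it.

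The full weak energy condition on $\mathcal H$ can be arranged as well. On a Killing horizon with constant $\kappa$, the components $T_{\mu\nu}\xi^\mu\xi^\nu$ and $T_{\mu\nu}\xi^\mu e_A^\nu$ vanish~\cite{bch}. The condition therefore reduces to $p\le0$ and $T_{AB}\ge p\,\delta_{AB}$. By Eq.~\eqref{eq:ricci}, the constant $b$ leaves $p$ unchanged and shifts $8\pi T_{AB}$ by $-b\,\delta_{AB}$. It suffices to take $b$ sufficiently negative.

\section{Thermodynamic inequalities}
\label{sec:ineq}

\subsection{Minimum of the internal energy}
\label{sec:energy}

No energy condition is needed in this subsection. We assume only that $\Sigma$ is a sphere of revolution with $0\le\alpha\le\pi$. Such surfaces are called axiconvex~\cite{dalphin}, and they include all convex surfaces of revolution.

Let $\lambda_0=1/w_e$, so that $E_{\lambda_0}$ has the same $\Omega$ and the same largest circle as $\Sigma$. A subscript $0$ will refer to this ellipsoid. We first show that, for every $\Pi_0\le\Omega^2/(8\pi)$,
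\begin{equation}
U-U_0\ \ge\ T_0\,(S-S_0)-\Pi_0\,(W-W_0)~,
\label{eq:gibbs}
\end{equation}
where $T_0$ is the temperature~\eqref{eq:Tlambda} for $\lambda_0$ and $\Pi_0$. Every Kerr--Newman horizon can serve as the reference state. Equation~\eqref{eq:gibbs} is a first law for finite changes at fixed $\Omega$ and $v_H$, in the form of an inequality.

Define two angles in $[0,\pi/2]$ along the meridian by
\begin{equation}
\gamma=\min(\alpha,\pi-\alpha)~,\qquad\sin\gamma_0=\lambda_0w~.
\end{equation}
Then $\sin\gamma=\sin\alpha$ and $\cos\gamma\,ds=|d\varpi|$, while $\gamma_0$ is a function of $\varpi$ alone. At every point,
\begin{align}
\left(\frac\pi2-\gamma\right)\cos\gamma+\sin\gamma-\sin\gamma_0&\ \ge\ \left(\frac\pi2-\gamma_0\right)\cos\gamma~,\label{eq:pt1}\\
\sin\gamma_0-\sin^2\gamma_0\,\sin\gamma&\ \ge\ \sin\gamma_0\cos\gamma_0\,\cos\gamma~.\label{eq:pt2}
\end{align}
The first holds because the sine is strictly concave on $[0,\pi/2]$ and so lies below its tangent at $\gamma$. The second is $\sin\gamma_0\,[1-\cos(\gamma-\gamma_0)]\ge0$. Away from the poles, each is strict unless $\gamma=\gamma_0$.

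Now integrate over $s$. By Eqs.~\eqref{eq:q} and~\eqref{eq:U1}, the left-hand sides become
\begin{equation}
I_1=8U+\frac{\Omega^2}{\pi}W-\frac{2\lambda_0}{\pi}S~,\qquad
I_2=\frac{2\lambda_0}{\pi}S-\frac{\lambda_0^2}{\pi}W~.
\end{equation}
Each right-hand side becomes the integral of a nonnegative function of $\varpi$ against $|d\varpi|$. The meridian of $\Sigma$ passes at least twice through each value of $\varpi$ between zero and the maximum. The meridian of $E_{\lambda_0}$ has the same maximum, passes exactly twice through each such value, and has $\gamma=\gamma_0$. Consequently,
\begin{equation}
I_1\ge I_1(E_{\lambda_0})~,\qquad I_2\ge I_2(E_{\lambda_0})~.
\label{eq:I}
\end{equation}
Adding $(\Omega^2-8\pi\Pi_0)/\lambda_0^2\ge0$ times the second inequality to the first, and dividing by $8$, gives Eq.~\eqref{eq:gibbs}.

Equality in either of~\eqref{eq:I} requires $\sin\alpha=\lambda_0w$ everywhere. The function $\varpi$ is then strictly monotonic wherever it is below its maximum. So $\Sigma$ consists of the two halves of $E_{\lambda_0}$, possibly separated by a cylindrical belt. Such a belt would make $S>S_0$.

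We now set $\Pi_0=0$. Equations~\eqref{eq:Elambda} and~\eqref{eq:Tlambda} give $U_0-T_0S_0=1/(4\lambda_0)$, and Eq.~\eqref{eq:gibbs} becomes
\begin{equation}
4U\ \ge\ (1-\Omega^2R^2)\,w_e+\frac{R^2}{w_e}~.
\end{equation}
For $\Omega R<1$, let $\bar w=R^2/\bar r$, which is the value of $w_e$ on the ellipsoid with the same $S$ and $\Omega$ as $\Sigma$. The last inequality then reads
\begin{equation}
U\ \ge\ U_\KN(S,Y)\left[1+\frac{(w_e-\bar w)^2}{2\,w_e\bar w}\right].
\label{eq:energy}
\end{equation}
This proves the first bound in Eq.~\eqref{eq:main} for axiconvex horizons, with a remainder. When $\Omega\ne0$, the remainder in the bracket equals $(v_H-Y)^2/(2v_HY)$.

If $U=U_\KN$, then $w_e=\bar w$, so that $S=S_0$. Equality must also hold in the first of~\eqref{eq:I}, and there can be no belt. \emph{At fixed entropy and angular velocity, the ellipsoid is the unique minimizer of the internal energy among axiconvex horizons.}

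A similar statement holds for the volume. Let $W_\KN(S,\Omega)$ be the value of $W$ on the ellipsoids. From Eqs.~\eqref{eq:Elambda} and~\eqref{eq:Wlambda}, $\partial W_\KN/\partial S=2/\lambda$, which increases strictly with $S$. The second of~\eqref{eq:I} and the convexity of $W_\KN$ in $S$ yield
\begin{equation}
W\ \le\ W_0+\frac{2}{\lambda_0}(S-S_0)\ \le\ W_\KN(S,\Omega)~.
\end{equation}
The ellipsoid therefore also minimizes the enthalpy $U+\Pi_0W$ at fixed $S$ and $\Omega$, for each $\Pi_0\le0$.

\subsection{Maximum of the temperature}
\label{sec:temp}

We now drop all assumptions on the shape and topology of $\Sigma$, and assume instead that $\kappa\ge0$ and $p\le0$. Put
\begin{equation}
\mu^2\equiv\Omega^2-8\pi\Pi~,\qquad\lambda_*\equiv\kappa+\sqrt{\kappa^2+\mu^2}\ \ge\ \Omega~,
\end{equation}
so that $\lambda_*^2=2\kappa\lambda_*+\mu^2$. The case $\lambda_*=0$ is nonrotating and is left to Section~\ref{sec:limits}.

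The first step is to show that $\Sigma$ is convex. Equation~\eqref{eq:p} gives
\begin{equation}
(\lambda_1-\kappa)(\lambda_2-\kappa)=\kappa^2+\Omega^2-8\pi N^4p\ \ge\ \kappa^2+\mu^2>0~.
\label{eq:product}
\end{equation}
Since $\Sigma$ is connected, the two factors have a common, constant sign. At a point of $\Sigma$ farthest from the origin, both $\lambda_i$ are positive. If both factors were negative there, their product would be less than $\kappa^2$, contradicting Eq.~\eqref{eq:product}. Hence $\lambda_1,\lambda_2>\kappa\ge0$ everywhere. By Hadamard's theorem, a closed surface of positive Gauss curvature is a strictly convex sphere~\cite{montiel}. In particular, $\Sigma$ is axiconvex.

Next, Eq.~\eqref{eq:product} and the inequality of arithmetic and geometric means give $\lambda_1\lambda_2\ge2\kappa\sqrt{\lambda_1\lambda_2}+\mu^2$. Therefore
\begin{equation}
\lambda_1\lambda_2\ \ge\ \lambda_*^2~.
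\label{eq:gauss}
\end{equation}

To convert this into an area bound, we use a weighted form of the Gauss--Bonnet formula. Direct differentiation gives
\begin{equation}
(N^2)'=-2\Omega^2wy~,\qquad N^2y'=-w\left(\lambda_1\lambda_2+\Omega^2y^2\right).
\end{equation}
Let $F(y)=y/(\lambda_*^2+\Omega^2y^2)$, which satisfies $(\lambda_*^2+\Omega^2y^2)F_y+2\Omega^2yF=1$. Then
\begin{equation}
-\left(N^2F\right)'=w\left[1+(\lambda_1\lambda_2-\lambda_*^2)\,F_y\right].
\end{equation}
At the poles, $N=1$ and $y=\pm1$. Integrating from one pole to the other, with $dA=2\pi w\,ds$, we obtain the identity
\begin{equation}
\frac{4\pi}{\lambda_*^2+\Omega^2}-A=\oint\left(\lambda_1\lambda_2-\lambda_*^2\right)\frac{\lambda_*^2-\Omega^2y^2}{(\lambda_*^2+\Omega^2y^2)^2}\,dA~.
\label{eq:sum}
\end{equation}
Away from the poles $|y|<1$, so the weight is positive because $\lambda_*\ge\Omega$. Together with Eq.~\eqref{eq:gauss}, this gives
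\begin{equation}
S\ \le\ \frac{\pi}{\lambda_*^2+\Omega^2}~.
\label{eq:area}
\end{equation}
The right-hand side is the entropy of the Kerr--Newman horizon with the same $T$, $\Omega$, and $\Pi$.

It follows that $\Omega^2R^2\le1/2$. Thus $Y$ is well defined, $Y\le1$, and the energy bound~\eqref{eq:energy} applies. Equation~\eqref{eq:area} is equivalent to $\lambda_*\le\bar r/R^2$. The function $x\mapsto(x^2-\mu^2)/(4\pi x)$ is increasing for $x>0$ and equals $T$ at $x=\lambda_*$. Also, Eq.~\eqref{eq:P} says that $\mu^2=-8\pi P\bar r^2/R^2$. Evaluating the function at $x=\bar r/R^2$, we conclude that
\begin{equation}
T\ \le\ \frac{\bar r}{4\pi R^2}+2P\bar r=T_\KN(S,P,Y)~.
\label{eq:temp}
\end{equation}
This completes the proof of Eq.~\eqref{eq:main}.

For the equality case, note that Eq.~\eqref{eq:lambda} gives
\begin{equation}
d(\sin^2\alpha)=\lambda_1\lambda_2\,d(w^2)~.
\label{eq:sin2}
\end{equation}
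Equality in~\eqref{eq:temp} forces $\lambda_1\lambda_2=\lambda_*^2$ everywhere, by Eq.~\eqref{eq:sum}. Then $\sin\alpha=\lambda_*w$, and strict convexity gives $\Sigma=E_{\lambda_*}$. Conversely, every $E_\lambda$ saturates the bound, by Eq.~\eqref{eq:Tlambda}.

The same relation bounds the linear velocity. Integrating Eq.~\eqref{eq:sin2} from either pole to the equator and using Eq.~\eqref{eq:gauss}, we find $1\ge\lambda_*^2w_e^2$. Hence
\begin{equation}
v_H\ \le\ \frac{\Omega}{\kappa+\sqrt{\kappa^2+\Omega^2-8\pi\Pi}}\ \le\ 1~.
\end{equation}
The value $v_H=1$ requires $\kappa=\Pi=0$ and $\lambda_1\lambda_2=\Omega^2$ on both halves of $\Sigma$, which is the extremal Kerr horizon. Within the present class, this proves the bound conjectured in Ref.~\cite{herdeiro} and identifies the horizon that saturates it.

\subsection{The Smarr relation and the first law}

Under the assumptions of Section~\ref{sec:temp}, the two bounds combine with the identity $U_\KN=2T_\KN S-3PV_\KN$ to give
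\begin{equation}
U\ \ge\ U_\KN(S,Y)\ \ge\ 2TS-3P\,V_\KN(S,Y)~.
\label{eq:smarr}
\end{equation}
Equality at either step holds exactly for the Kerr--Newman horizon geometry. So the Smarr relation of Ref.~\cite{campos1} characterizes that geometry among all shapes.

The equality case can also be expressed through the matter. From Eqs.~\eqref{eq:lambda} and~\eqref{eq:p},
\begin{equation}
8\pi N^4p\,d(w^2)=d\left(2\kappa w\sin\alpha-\sin^2\alpha+\Omega^2w^2\right).
\end{equation}
If $N^4p$ is constant, integration from a pole gives $\lambda_2^2=2\kappa\lambda_2+\mu^2$. Then $\lambda_2=\lambda_*$ and $\Sigma=E_{\lambda_*}$. Both inequalities in~\eqref{eq:smarr} are therefore strict precisely when the redshifted pressure is nonuniform.

To recover the first law, take any smooth family of axisymmetric stationary Kerr--Schild horizons passing through a Kerr--Newman horizon. Nearby members are convex and have $|\Omega|R<1$. The difference $U-U_\KN(S,Y)$ is thus nonnegative along the family and vanishes at the Kerr--Newman member. Its derivative vanishes there, so
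\begin{equation}
\delta U=T\,\delta S-P\,\delta V_\KN+X\,\delta Y
\end{equation}
for every such variation, ellipsoidal or not. The volume in this relation and in Eq.~\eqref{eq:smarr} is the state function $V_\KN(S,Y)$. It need not equal the enclosed Euclidean volume when $\Sigma$ is not an ellipsoid.

\subsection{The nonrotating limit and other horizons}
\label{sec:limits}

For $\Omega=0$, axisymmetry is unnecessary. Taking $e_1$ and $e_2$ to be principal directions of $\Sigma$, the derivations of Eqs.~\eqref{eq:U} and~\eqref{eq:p} go through with $N=1$ and $\lambda_i=K_i$. So do the proofs of convexity and of Eq.~\eqref{eq:gauss}. Equation~\eqref{eq:sum} is now the Gauss--Bonnet formula, and its equality case is the round sphere by Liebmann's theorem~\cite{montiel}. The energy bound is Minkowski's inequality for convex surfaces, $\oint(K_1+K_2)\,dA\ge\sqrt{16\pi A}$, which is saturated only by spheres~\cite{minkowski,dalphin}.

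In the remaining case $\lambda_*=0$, we have $T=P=0$ and the temperature bound is strict. Equation~\eqref{eq:p} gives $K_1K_2\ge0$, so $\Sigma$ is convex~\cite{chern} and Minkowski's inequality again applies. The bounds~\eqref{eq:main} therefore hold for all stationary Kerr--Schild horizons with $T\ge0$ and $p\le0$, with no further symmetry assumed.

The energy bound also extends beyond Kerr--Schild spacetimes. Consider any axisymmetric horizon of spherical topology, with angular velocity $\Omega$ and section metric $ds^2+w^2d\phi^2$, and suppose that
\begin{equation}
|w'|\le(1+\Omega^2w^2)^{3/2}~.
\label{eq:embed}
\end{equation}
The formulas $\varpi=w/\sqrt{1+\Omega^2w^2}$ and $\cos\alpha=\varpi'$ then define a continuous angle $\alpha\in[0,\pi]$. Equation~\eqref{eq:U1} assigns to the horizon an energy $U$ that depends only on its metric and on $\Omega$. Section~\ref{sec:energy} used nothing else, so Eqs.~\eqref{eq:gibbs} and~\eqref{eq:energy} and the equality case remain valid.

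Condition~\eqref{eq:embed} is weaker than the condition $|w'|\le1$ for embedding in Euclidean space. It holds for every Kerr--Newman horizon, whereas the Euclidean condition fails for $Y>1/\sqrt3$~\cite{smarr}. Outside the Kerr--Schild class, however, this $U$ is a definition, and we have not shown that it is a Hamiltonian charge.

\section{Final Remarks}
\label{sec:final}

We have shown that the Kerr--Newman equations of state of Refs.~\cite{campos1,campos2} bound an infinite-dimensional class of horizons. At given entropy and angular velocity, the ellipsoid has the least internal energy. At given entropy, eccentricity, and pressure, it has the highest temperature. The energy bound comes with the remainder in Eq.~\eqref{eq:energy}, and the entropy deficit is given exactly by Eq.~\eqref{eq:sum}.

The results are quasi-local. The energy condition is imposed only on the horizon, and the examples of Section~\ref{sec:shapes} are constructed only in its neighborhood. Likewise, the rigidity statements fix the horizon metric and pressure but not the exterior, as the Gürses--Gürsey metrics illustrate.

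We have not treated the (anti-)de Sitter backgrounds of Ref.~\cite{campos2}. Both of our arguments use the invariance of $N$ under translations along the axis, which is lost there. Whether the Kerr--(anti-)de Sitter horizon obeys a similar minimum principle is a question we leave open.

\begin{thebibliography}{99}

\bibitem{hayward} S.~A. Hayward, Class. Quantum Grav. \textbf{15}, 3147 (1998).

\bibitem{padmanabhan} T. Padmanabhan, Class. Quantum Grav. \textbf{19}, 5387 (2002).

\bibitem{kothawala} D. Kothawala, S. Sarkar, and T. Padmanabhan, Phys. Lett. B \textbf{652}, 338 (2007).

\bibitem{hansen} D. Hansen, D. Kubiz\v{n}\'ak, and R.~B. Mann, Class. Quantum Grav. \textbf{33}, 165005 (2016).

\bibitem{campos1} T.~L. Campos, Quasi-local thermodynamics of Kerr--Newman black holes: Pressure, volume, and shear work, arXiv:2603.21258.

\bibitem{iyerwald} V. Iyer and R.~M. Wald, Phys. Rev. D \textbf{50}, 846 (1994).

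\bibitem{jaraba} M.~A. Jaraba, T.~L. Campos, and M.~C. Baldiotti, Quasi-local Hamiltonian for generalized Kerr--Schild black holes in the Iyer--Wald formalism, arXiv:2608.16534.

\bibitem{campos2} T.~L. Campos, Rotating horizon thermodynamics with shear work, arXiv:2612.21193.

\bibitem{minkowski} H. Minkowski, Math. Ann. \textbf{57}, 447 (1903).

\bibitem{penrose} R. Penrose, Ann. N.Y. Acad. Sci. \textbf{224}, 125 (1973).

\bibitem{gibbons} G.~W. Gibbons, Class. Quantum Grav. \textbf{14}, 2905 (1997).

\bibitem{dalphin} J. Dalphin, A. Henrot, S. Masnou, and T. Takahashi, On the minimization of total mean curvature, arXiv:1406.6984.

\bibitem{bonnesen} T. Bonnesen, \textit{Les probl\`emes des isop\'erim\`etres et des is\'epiphanes} (Gauthier-Villars, Paris, 1929).

\bibitem{visser} M. Visser, Phys. Rev. D \textbf{46}, 2445 (1992).

\bibitem{bhattacharyya} S. Bhattacharyya, A. De, S. Minwalla, R. Mohan, and A. Saha, A membrane paradigm at large $D$, arXiv:1504.06613.

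\bibitem{emparan} R. Emparan, T. Shiromizu, R. Suzuki, K. Tanabe, and T. Tanaka, J. High Energy Phys. 06 (2015) 159.

\bibitem{dandekar} Y. Dandekar, S. Kundu, S. Mazumdar, S. Minwalla, A. Mishra, and A. Saha, An action for and hydrodynamics from the improved large $D$ membrane, arXiv:1712.09400.

\bibitem{gurses} M. G\"urses and F. G\"ursey, J. Math. Phys. \textbf{16}, 2385 (1975).

\bibitem{herdeiro} C.~A.~R. Herdeiro and E. Radu, How fast can a black hole rotate?, arXiv:1505.04189.

\bibitem{jaramillo} J.~L. Jaramillo, A Young--Laplace law for black hole horizons, arXiv:1309.6593.

\bibitem{bch} J.~M. Bardeen, B. Carter, and S.~W. Hawking, Commun. Math. Phys. \textbf{31}, 161 (1973).

\bibitem{montiel} S. Montiel and A. Ros, \textit{Curves and Surfaces}, 2nd ed. (American Mathematical Society, Providence, 2009).

\bibitem{chern} S.-S. Chern and R.~K. Lashof, Michigan Math. J. \textbf{5}, 5 (1958).

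\bibitem{smarr} L. Smarr, Phys. Rev. D \textbf{7}, 289 (1973).

\end{thebibliography}

\end{document}
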